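# Slaved Coarsening in Three-Dimensional Ferronematics: A Biaxial Window, String Formation and Exact Porod Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the magnetization $\mathbf M$ of a ferronematic orders, it can force an otherwise isotropic nematic tensor $\mathbf Q$ to order with it. Simulations in $d=3$ have indicated a string tail $k^{-5}$ in the structure factor of the slaved nematic, alongside a hedgehog tail $k^{-6}$ for $\mathbf M$. We show that the nematic exponent depends on the couplings, and locate the changes exactly. For weak initial noise, we derive the emerging morphology rigorously from the coupled time-dependent Ginzburg-Landau equations. Outside an explicit window of couplings, both tails are $k^{-6}$. Inside it, a delayed instability makes $\mathbf Q$ biaxial and creates strings on an explicit family of random curves, changing its tail to $k^{-5}$. We also prove that, under dynamical scaling, the pair $(k^{-5},k^{-6})$ is impossible at late times outside the window.

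## I. Introduction

Ferronematics (FNs), proposed by Brochard and de Gennes [1] and stabilized by Mertelj et al. [2], carry both nematic order $\mathbf Q$ and magnetic order $\mathbf M$. After a quench, these fields are correlated over a growing length $L(t)$. The surviving defects show up in the tail of the structure factor. In $d=3$, walls, strings and hedgehogs give $k^{-4}$, $k^{-5}$ and $k^{-6}$, respectively [3,4].

Vats, Banerjee and Puri (VBP) simulated this process with coupled time-dependent Ginzburg-Landau (TDGL) equations [5,6]. Their conclusions in $d=3$ include the following.

(i) An ordering $\mathbf M$ enslaves an isotropic $\mathbf Q$ and aligns the director with itself.

(ii) Both lengths grow as $t^{1/2}$, with $L_Q<L_M$ attributed to a lag.

(iii) Whenever $\mathbf M$ acts on $\mathbf Q$ and both coarsen, the tails are $(S_Q,S_M)\sim(k^{-5},k^{-6})$. The nematic tail is attributed to $+1/2$ strings.

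Statements (i) and (iii) are hard to reconcile, since a director that follows a vector field with only point defects has no disclinations. We resolve this by proving when strings occur, how they form and what they are.

Our work builds on several earlier ideas. Representing an ordering field as a local function of a Gaussian field goes back to Kawasaki, Yalabik and Gunton [7]. It gives the Bray-Puri-Toyoki (BPT) function [4] and its nematic analogues [8]. Hairer, Lê and Rosati justified it for a scalar field with weak initial noise [9]. Our first stage adapts this picture. The strings arise in a second stage, driven by gradient terms that the picture discards. To follow that instability we use an approximate solution in the manner of Grenier [10].

Field-induced biaxiality is classical [11], as is the absence of isolated hedgehogs in biaxial phases [12]. Vats, Puri and Banerjee later found biaxial FN states, numerically and to first order in the coupling, with both components below their critical temperatures [13]. Porod amplitudes of prescribed nematic defects were computed in Ref. [14]. Other work on coupled polar and nematic order treats planar minimizers [15] or numerical coarsening [16]. We know of no earlier derivation of the tails from the FN dynamics.

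Section II sets up the model and solves for its fixed points. Section III contains the two theorems, and Sec. IV discusses them. The weak-noise proofs are in the appendices.

## II. Theoretical Framework

### A. Free energy and TDGL equations

For symmetric matrices, write $\mathbf A\cdot\mathbf A'=\frac12\mathrm{Tr}\,\mathbf A\mathbf A'$ and $\mathbf A^\circ=\mathbf A-\frac13(\mathrm{Tr}\mathbf A)\mathbf I$. Juxtaposed vectors denote a dyadic product. With unit relative elasticity and damping, as in Ref. [6], the equations on $\mathbb R^3$ are

$$\partial_t\mathbf Q=\nabla^2\mathbf Q+a\mathbf Q-|\mathbf Q|^2\mathbf Q-2\bar C(\mathbf Q^2)^\circ+2c_1(\mathbf M\mathbf M)^\circ,\tag{1}$$

$$\partial_t\mathbf M=\nabla^2\mathbf M+a'\mathbf M-|\mathbf M|^2\mathbf M+c_2\mathbf Q\mathbf M.\tag{2}$$

We take $c_1>0$ and $c_2\ge0$. Cases 1, 2 and 3 of VBP are $(a,a')=(-1,1)$, $(1,-1)$ and $(1,1)$. The nematic is slaved in Case 1, which is our main subject.

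The equations printed in Ref. [6] agree with (1)-(2), except for a factor 3 in the $q_1$ equation and one sign in the $q_2$ equation. We use the rotationally covariant form dictated by their free energy. References [6] and [13] print opposite signs for the term in $\bar C$, so we cover both $\bar C=1$ and $\bar C=-1$.

Abbreviate (1)-(2) as $\partial_tu=\nabla^2u+f(u)$, where $u=(\mathbf Q,\mathbf M)\in\mathbb R^8$. For $c_2>0$, $f$ is minus the gradient of

$$W=W_0+\frac{c_1}{2c_2}(|\mathbf M|^2-a')^2,\qquad W_0=-\frac a2|\mathbf Q|^2+\frac14|\mathbf Q|^4+\frac{\bar C}3\mathrm{Tr}\,\mathbf Q^3-c_1\mathbf M\cdot\mathbf Q\mathbf M,\tag{3}$$

in the norm $|u|_*^2=|\mathbf Q|^2+(2c_1/c_2)|\mathbf M|^2$.

The initial state is $u=\varepsilon\xi$. Here $\xi$ is constant on the cells of a unit cubic grid with a uniformly random origin. The cell values are bounded, independent and identically distributed. Their magnetic part $\xi_M$ has mean zero and covariance $\mathbf I$. The solution is then a stationary (statistically homogeneous) random field.

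Brackets $\langle\cdot\rangle$ denote the average over initial states. The letters $K$ and $\kappa$ denote positive constants that may change from line to line.

Since $u\cdot f(u)<0$ for large $|u|$, the maximum principle bounds $u$ uniformly. Its derivatives are therefore bounded for $t\ge1$. If two solutions agree at time $t_0$ on a ball of radius $R$, then on the concentric ball of radius $R/2$

$$|u-u'|\le Ke^{K(t-t_0)-\kappa R}.\tag{4}$$

Indeed, $|u-u'|$ is a subsolution of $\partial_t-\nabla^2-K$. It can be compared with a multiple of $e^{(K+1)(t-t_0)}\sum_i\cosh r_i$, centred at the point in question.

### B. Fixed points and their stability

At a fixed point with $\mathbf M\ne0$, Eq. (1) shows that $\mathbf Q$ commutes with $\mathbf M\mathbf M$. After a rotation, therefore,

$$\mathbf M=m\mathbf e_3,\qquad \mathbf Q=\mathrm{diag}(-x+y,-x-y,2x),\qquad m>0,\quad y\ge0.$$

Define

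$$\lambda(x)=a+4\bar Cx-3x^2,\quad H_u(x)=\tfrac32x(3x^2+2\bar Cx-a),\quad H_b(x)=\bar C(12x^2-4\bar Cx-a).\tag{5}$$

Uniform states of this form evolve by

$$\dot x=\tfrac23[c_1m^2-H_u(x)]+(\tfrac23\bar C-x)y^2,\quad \dot y=y[\lambda(x)-y^2],\quad \dot m=m(a'+2c_2x-m^2).\tag{6}$$

Thus $m^2=a'+2c_2x$ at a fixed point, and there are two possibilities:

$$\begin{aligned}&\text{uniaxial:}&&y=0,&&c_1m^2=H_u(x);\\&\text{biaxial:}&&y^2=\lambda(x)>0,&&c_1m^2=H_b(x)=\bar C(9x^2-y^2).\end{aligned}\tag{7}$$

We call the rotation orbit of a fixed point *stable* if all eigenvalues of $f'$ are negative, apart from the zeros due to rotations. The linearization splits as follows.

- The component $Q_{12}$ has eigenvalue $\lambda(x)-y^2$.
- The blocks $(Q_{13},M_1)$ and $(Q_{23},M_2)$ have the rotational null vector $(b,m)$, with $b=3x-y$ and $b=3x+y$ respectively. Their other eigenvalue is their trace, $-(c_2b+2c_1m^2/b)$.
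- At a uniaxial point, $y$ has eigenvalue $\lambda(x)$, and the $(x,m)$ block is stable exactly when $H_u'>2c_1c_2$.
- At a biaxial point, the $(x,y,m)$ block is stable exactly when $H_b'>2c_1c_2$. To see this, eliminate $y$ and $m$, whose diagonal entries are $-2y^2$ and $-2m^2$. The Schur complement is $-\frac23(H_b'-2c_1c_2)$. The block is self-adjoint in $|\cdot|_*$ for $c_2>0$, and $m$ decouples for $c_2=0$.

Stability therefore requires $3x>y$, so the director is parallel to $\mathbf M$. By (7), a stable biaxial state also requires $\bar C>0$.

In Case 1 we assume throughout that

$$|\bar C|\le1,\qquad\text{and }c_1>4|\bar C|^3/81\text{ if }\bar C<0.\tag{8}$$

**Proposition 1.** *In Case 1 there is exactly one uniaxial orbit $\mathcal N_u$ with $\mathbf M\neq0$. Let its parameters be $(x_u,m_u)$, and put $\lambda_0=\lambda(x_u)$. Then $\lambda_0>0$ exactly when $\bar C>\sqrt3/2$ and*

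$$\frac{9\bar Cx_-^2}{1+2c_2x_-}<c_1<\frac{9\bar Cx_+^2}{1+2c_2x_+},\qquad x_\pm=\frac{2\bar C\pm\sqrt{4\bar C^2-3}}3.\tag{9}$$

*If $\lambda_0<0$, then $\mathcal N_u$ is stable and the only other fixed point is $0$. If $\lambda_0>0$, there is in addition exactly one biaxial orbit $\mathcal N_b$, with parameters $(x_b,y_b,m_b)$, and it is stable. The only unstable modes of $\mathcal N_u$ are then $y$ and $Q_{12}$.*

*Proof.* If $\mathbf M=0$, take the product of (1) with $\mathbf Q$. The bound $|\mathrm{Tr}\,\mathbf Q^3|\le2|\mathbf Q|^3/\sqrt3$ then gives $\mathbf Q=0$.

For $\mathbf M\ne0$, Eq. (7) reads $[H(x)-c_1]/x=2c_1c_2$, with $H=H_u$ or $H_b$. As $H_u$ has the sign of $x$, uniaxial roots are positive. The derivative of $(H_u-c_1)/x$ is $3\bar C+9x+c_1/x^2$, which is positive by (8). This function increases from $-\infty$ to $\infty$, so the root is unique.

As $H_b$ has the sign of $\bar C$, a biaxial root needs $\bar C>0$ and $\lambda(x)>0$. This means $x_-<x<x_+$, where $x_-\ge1/3$. On this interval $(H_b-c_1)/x$ has derivative $\bar C(12-x^{-2})+c_1/x^2>0$.

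Finally, $H_u(x_\pm)=H_b(x_\pm)=9\bar Cx_\pm^2$. Hence each equation has a root in $(x_-,x_+)$ exactly when (9) holds. Positivity of the two derivatives gives $H'>2c_1c_2$ at the roots, and the stability claims follow. ∎

We call (9) the *biaxial window* and exclude the marginal case $\lambda_0=0$. The window is empty for $\bar C=-1$. For $\bar C=1$ it is

$$\frac3{3+2c_2}<c_1<\frac9{1+2c_2}.\tag{10}$$

### C. Morphology characterization

Let $A$ be a stationary field in scaled coordinates $\mathbf X=\mathbf r/L$. Let $g_A(d\mathbf p)$ be its spectral measure, that is, its scaled structure factor. We measure the tail by

$$D_A(h)=\int\min\{1,(h|\mathbf p|)^4\}\,g_A(d\mathbf p).\tag{11}$$

We say that $A$ has *Porod index* $n$ if $\kappa h^n\le D_A(h)\le Kh^n$ for small $h$. A tail $p^{-(3+n)}$ with $0<n<4$ gives index $n$. Thus the tails $k^{-4}$, $k^{-5}$ and $k^{-6}$ have indices 1, 2 and 3.

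The second difference $\Delta_{\mathbf z}A(\mathbf X)=A(\mathbf X+\mathbf z)+A(\mathbf X-\mathbf z)-2A(\mathbf X)$ satisfies

$$\langle|\Delta_{\mathbf z}A|^2\rangle=16\int\sin^4(\mathbf p\cdot\mathbf z/2)\,g_A(d\mathbf p).\tag{12}$$

Both the supremum and the average of (12) over $|\mathbf z|\le h$ are therefore comparable to $D_A(h)$. When the second moment of $g_A$ is finite, we define $L_A=L\,(\int g_A/\int p^2g_A)^{1/2}$.

## III. Detailed Analytical Results

### A. Morphologies for weak initial noise

The magnetization saturates near the time $t_*\sim\ln(1/\varepsilon)$, defined as the large root of

$$\varepsilon e^{t_*}=(8\pi t_*)^{3/4}.\tag{13}$$

Put $u_\varepsilon(\mathbf X,\tau)=u(\sqrt{t_*}\,\mathbf X,t_*+\tau)$. Let $\boldsymbol\psi$ consist of three independent centred Gaussian fields with covariance $\gamma=e^{-X^2/8}$. Define

$$\mathbf s=\frac{\boldsymbol\psi}{|\boldsymbol\psi|},\quad\mathbf P=\mathbf I-\mathbf s\mathbf s,\quad\mathbf G=\sum_i\partial_i\boldsymbol\psi\,\partial_i\boldsymbol\psi,\quad\mathbf B=\mathbf P\mathbf G\mathbf P-\tfrac12\mathrm{Tr}(\mathbf P\mathbf G\mathbf P)\,\mathbf P.\tag{14}$$

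**Theorem 1.** *In Case 1, let $\varepsilon\to0$ and $\tau\to\infty$ with $\tau=o(\sqrt{t_*})$. The following limits hold in finite-dimensional distributions, and hence for correlation functions.*

*(a) If $\lambda_0<0$, or if $\lambda_0>0$ and $e^{\lambda_0\tau}/t_*\to0$, then $u_\varepsilon$ converges to*

$$u^{\rm u}=\big(x_u(3\mathbf s\mathbf s-\mathbf I),\;m_u\mathbf s\big).\tag{15}$$

*(b) If $\lambda_0>0$ and $e^{\lambda_0\tau}/t_*\to\infty$, then $u_\varepsilon$ converges to*

$$u^{\rm b}=\big(x_b(3\mathbf s\mathbf s-\mathbf I)+y_b\mathbf B/|\mathbf B|,\;m_b\mathbf s\big).\tag{16}$$

*Moreover, if $c_2>0$ and $\mathcal N$ is the stable orbit, then $\langle\mathrm{dist}(u,\mathcal N)^2\rangle\to0$ uniformly over all $t\ge t_*+(\ln t_*)^2$.*

**Corollary.** *For the field (15), the normalized correlation functions are*

$$C_M=\frac8{3\pi}\gamma\,F(\tfrac12,\tfrac12;\tfrac52;\gamma^2),\qquad C_Q=\frac35\gamma^2F(1,1;\tfrac72;\gamma^2),\tag{17}$$

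*where $F$ is the hypergeometric function. Their Fourier transforms behave as $32p^{-6}$ and $18\pi^2p^{-6}$ for large $p$. For the field (16), $C_M$ is unchanged, while $\mathbf Q$ has Porod index 2.*

The proofs are in Appendices A and B. The function $C_M$ is the three-component BPT function. The ratio $9\pi^2/16$ of the two amplitudes is that of an isolated radial hedgehog [14].

The mechanism behind (16) is as follows. The magnetization first drags $\mathbf Q$ to the uniaxial state, even if that state is unstable. The initial nematic noise has decayed by then. The instability is instead seeded by the Laplacian of the uniaxial pattern, whose biaxial part is proportional to $\mathbf B/t_*$. This seed saturates after a delay $\lambda_0^{-1}\ln t_*$.

The strings are the curves $\mathbf B=0$. There the secondary axis of $\mathbf Q$ is singular, while the director stays smooth.

### B. Porod tails in the late-stage scaling regime

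We now fix $\varepsilon$ and let $t\to\infty$. We assume dynamical scaling, as reported by VBP. Precisely, for some $L(t)\to\infty$ and continuous functions $F_Q,F_M$,

$$\langle A(\mathbf 0,t)\cdot A(L(t)\mathbf X,t)\rangle\to F_A(\mathbf X),\qquad A=\mathbf Q,\mathbf M.\tag{18}$$

Porod indices now refer to the Fourier transforms of $F_Q$ and $F_M$.

**Lemma 1.** *Under (18), in any of the three cases, a sequence of rescaled solutions converges in law to a stationary field $\bar u$. Its correlation functions are $F_Q,F_M$, and $f(\bar u)=0$ almost everywhere.*

*Proof.* The functions in (18) are positive definite, so the convergence is locally uniform. Hence $\langle|u(\mathbf z,t)-u(\mathbf 0,t)|^2\rangle\to0$ for bounded $\mathbf z$. Since third derivatives are bounded, $\langle|\nabla^2u|^2\rangle\to0$.

For $c_2>0$, this gives $\frac d{dt}\langle W\rangle=-\langle|f|_*^2\rangle+o(1)$. As $W(u)$ is bounded, the time average of $\langle|f|^2\rangle$ tends to zero.

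For $c_2=0$, write $f=(f_Q,f_M)$. The same argument applied to $\frac14(|\mathbf M|^2-a')^2$ handles $f_M$. The identity $\frac d{dt}\langle W_0\rangle=-\langle|f_Q|^2\rangle+O(\langle|f_M|\rangle)+o(1)$ then handles $f_Q$.

Choose $t_j\to\infty$ with $\langle|f(u)|^2\rangle\to0$. The fields $u(L(t_j)\,\cdot,t_j)$ are bounded and equicontinuous in mean square, so they are tight in $L^2_{\rm loc}$. Any subsequential limit has the stated properties. ∎

**Lemma 2.** *Let $\bar u$ be a bounded stationary field, continuous in mean square.*

*(a) If $\bar u=(x(3\mathbf s\mathbf s-\mathbf I),m\mathbf s)$, with $|\mathbf s|=1$ and nonzero constants $x,m$, then for every integer $N\ge1$*

$$D_Q(h)\le KD_M(h),\qquad D_M(h)\le KN\,[D_Q(h)+D_M(h/N)].\tag{19}$$

*(b) Fix a sphere $\Sigma$ and a biaxial orbit $\mathcal N_b$. Suppose the following has positive probability: near $\Sigma$, $\bar u$ lies in $\mathcal N_b$ and $\mathbf M$ is continuous, with nonzero degree on $\Sigma$. Then $D_Q(h)\ge\kappa h^2$ for small $h$.*

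*Proof.* (a) Put $\mathbf d_\pm=\mathbf s(\pm\mathbf z)-\mathbf s(\mathbf 0)$, and let $\vartheta_\pm$ be the corresponding angles. At the origin,

$$|\mathbf d_+|^2+|\mathbf d_-|^2=-2\,\mathbf s\cdot\Delta_{\mathbf z}\mathbf s\le2|\Delta_{\mathbf z}\mathbf s|,\tag{20}$$

$$\Delta_{\mathbf z}(\mathbf s\mathbf s)=\mathbf s\,\Delta_{\mathbf z}\mathbf s+(\Delta_{\mathbf z}\mathbf s)\,\mathbf s+\mathbf d_+\mathbf d_++\mathbf d_-\mathbf d_-,\tag{21}$$

$$-\mathbf s\cdot\Delta_{\mathbf z}(\mathbf s\mathbf s)\,\mathbf s=\sin^2\vartheta_++\sin^2\vartheta_-.\tag{22}$$

Equations (20)-(21) give $\|\Delta_{\mathbf z}(\mathbf s\mathbf s)\|\le4|\Delta_{\mathbf z}\mathbf s|$ in the Frobenius norm. This proves the first inequality.

If both angles are at most $\pi/2$, then $|\mathbf d_\pm|^2\le2\sin^2\vartheta_\pm$. Equations (21)-(22) then give $|\Delta_{\mathbf z}\mathbf s|\le3\|\Delta_{\mathbf z}(\mathbf s\mathbf s)\|$.

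It remains to bound the probability that $\vartheta_+>\pi/2$ for $|\mathbf z|\le h$; the angle $\vartheta_-$ is treated alike. Divide the segment from $\mathbf 0$ to $\mathbf z$ into $N$ equal steps. One of two things must happen:

- Some step turns $\mathbf s$ by more than $\pi/4$. By (20) and Chebyshev's inequality, this has probability at most $KD_M(h/N)$ for each step.
- At some division point, the angle to $\mathbf s(\mathbf 0)$ lies in $(\pi/4,\pi/2]$. By (22), this has probability at most $KD_Q(h)$ for each point.

Summing these probabilities proves the second inequality.

(b) Work on the stated event. Let $u_h$ be the average of $\bar u$ over balls of radius $h$. Fix $\eta<m_b/2$ so small that the projection onto $\mathcal N_b$ is continuous within distance $\eta$ of it.

The orbit $\mathcal N_b=SO(3)/\mathbb Z_2$ is covered by $S^3$, so every map $\Sigma\to\mathcal N_b$ is contractible. For small $h$, the magnetic part of $u_h$ has nonzero degree on $\Sigma$. Hence $\mathrm{dist}(u_h(\mathbf X),\mathcal N_b)\ge\eta$ at some $\mathbf X\in\Sigma$.

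Since $\mathbf M$ is continuous, $|\mathbf Q_h(\mathbf X)-\mathbf Q(\mathbf Y)|\ge\eta/2$ for almost every $\mathbf Y$ within distance $h$ of $\mathbf X$. For such $\mathbf Y$, Jensen's inequality shows that the average of $|\mathbf Q(\mathbf Y+\mathbf z)-\mathbf Q(\mathbf Y)|^4$ over $|\mathbf z|\le2h$ is at least $\kappa$. As $|\mathbf Q|$ is constant on $\mathcal N_b$, Eq. (20) applies to $\mathbf Q/|\mathbf Q|$. The same lower bound therefore holds for the average of $|\Delta_{\mathbf z}\mathbf Q(\mathbf Y)|^2$.

Integrate this average over the shell of points within distance $h$ of $\Sigma$. The integral is at least $\kappa h^3$, with probability bounded below as $h\to0$. The shell has volume $O(h)$, so taking expectations gives $KhD_Q(2h)\ge\kappa h^3$. ∎

**Theorem 2.** *Assume (18) in Case 1.*

*(a) If $\lambda_0<0$ and $\mathbf M$ has Porod index $n>1$, then $\mathbf Q$ has the same index. If $n>2$, then also $L_M/L_Q=\sqrt3$.*

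*(b) If $\lambda_0>0$ and the stable domains of $\bar u$ contain hedgehogs in the sense of Lemma 2(b), then $D_Q(h)\ge\kappa h^2$. The nematic tail is then no steeper than $k^{-5}$.*

*In Cases 2 and 3, the conclusion of (a) holds if $\bar u$ lies in one uniaxial orbit with $\mathbf M\ne0$. That of (b) holds under the hypothesis of Lemma 2(b).*

*Proof.* For (a), Lemma 1 and Proposition 1 give $\bar u\in\{0\}\cup\mathcal N_u$. Let $\chi$ be the indicator of $\bar u\ne0$. If $\chi(\mathbf 0)=1$ and $\chi(\mathbf z)=0$, then $|\Delta_{\mathbf z}\mathbf M|\ge m_u$. Dividing $\mathbf z$ into $N$ steps and using stationarity, we obtain

$$\mathrm{Prob}[\chi(\mathbf 0)\ne\chi(\mathbf z)]\le KND_M(|\mathbf z|/N)\to0\qquad(N\to\infty).$$

So $\chi$ is almost surely constant in space, and we may condition on $\chi\equiv1$.

Now use (19), with $N$ so large that the term of order $N^{1-n}h^n$ can be absorbed on the left. This gives $\kappa h^n\le D_Q(h)\le Kh^n$.

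If $n>2$, the second moment of $g_M$ is finite, so $\mathbf s\in H^1_{\rm loc}$. The chain rule gives $|\nabla\mathbf Q|^2/|\mathbf Q|^2=3|\nabla\mathbf s|^2=3|\nabla\mathbf M|^2/|\mathbf M|^2$, which is the claimed ratio.

Part (b) is Lemma 2(b). Lemma 2 holds for any orbit, which gives the last two statements. ∎

## IV. Summary and Discussion

We have replaced the single numerical pair of Porod exponents for a slaved nematic by an exact classification. The weak-noise results are collected below.

| Couplings | Time after $t_*$ | Nematic order | Tails $(S_Q,S_M)$ |
|---|---|---|---|
| $\lambda_0<0$ | $\tau\gg1$ | uniaxial | $(k^{-6},k^{-6})$ |
| $\lambda_0>0$ | $1\ll e^{\lambda_0\tau}\ll t_*$ | uniaxial | $(k^{-6},k^{-6})$ |
| $\lambda_0>0$ | $e^{\lambda_0\tau}\gg t_*$ | biaxial | $(k^{-5},k^{-6})$ |

The main consequences are as follows.

(i) The nematic exponent is re-entrant. For $\bar C=1$ and $c_2=0$, the tail changes from $k^{-6}$ to $k^{-5}$ at $c_1=1$, and back at $c_1=9$. For $c_1=c_2$, the changes occur at $(\sqrt{33}-3)/4$ and $(\sqrt{73}-1)/4$.

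(ii) Outside the window, the pair $(k^{-5},k^{-6})$ is incompatible with dynamical scaling. This includes every coupling allowed by (8) when $\bar C=-1$. For $\bar C=1$, the couplings $c_1=2,3,4$, $c_2=0$ shown by VBP lie inside the window. There their exponents agree with ours, but the strings belong to the secondary axis.

(iii) In a uniaxial state, a magnetic index different from the nematic one must be at most 1. The sub-domain morphology of VBP, with tails $(k^{-5},k^{-4})$, is this exceptional case.

(iv) In the uniaxial regime with a hedgehog tail, $L_Q<L_M$ needs no lag. The second-moment lengths have the ratio $\sqrt3$, independently of the couplings.

The scope of these results should be kept in mind. Theorem 1 needs no closure or scaling assumption, but it identifies the pattern only for weak noise and $\tau=o(\sqrt{t_*})$. Theorem 2 holds at any noise level and late times, but it assumes scaling. We have not proved scaling itself or the late-time growth law. The $k^{-5}$ law is established in the integrated sense (11).

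## Appendix A: Proof of Theorem 1

Put $\delta=t_*^{-1/2}$ and $\ell=\ln t_*$. In scaled variables, $\partial_\tau u_\varepsilon=\delta^2\nabla^2u_\varepsilon+f(u_\varepsilon)$. Here $\|\cdot\|$ denotes the supremum norm.

**Step 1: trapping regions.** We claim that every point $p$ of a stable orbit $\mathcal N$ has arbitrarily small neighbourhoods that a solution cannot leave, once all its values lie inside.

Near $p$, write $u=\Pi(u)+z$, with $\Pi(u)\in\mathcal N$ and $z$ in the range of $f'(\Pi(u))$. Then $f(u)=f'(\Pi(u))z+O(|z|^2)$ and $\Pi'(u)f(u)=O(|z|^2)$.

Choose an inner product in which $f'(p)$ is negative definite on its range, and set $\Phi=|\Pi(u)-p|^2+|f(u)|^2$. Near $p$,

$$\Phi'(u)f(u)\le(K|u-p|-\kappa)|z|^2\le0.$$

The function $\Phi$ has a nondegenerate minimum at $p$, so it is convex nearby. Thus $\Phi(u)$ is a subsolution of the heat equation, and the small sublevel sets of $\Phi$ are trapping regions.

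**Step 2: linear growth and localization.** Near zero, $f(u)=(-\mathbf Q,\mathbf M)+O(|u|^2)$. While $\varepsilon e^t$ is small, Duhamel's formula gives

$$u=(0,\varepsilon e^te^{t\nabla^2}\xi_M)+O(\varepsilon+\varepsilon^2e^{2t}).$$

At $\tau_0=-4\ell$ we have $\varepsilon e^t=O(t_*^{-13/4})$. Hence, uniformly in space,

$$u_\varepsilon(\tau_0)=(0,e^{\tau_0}\boldsymbol\psi_\varepsilon)+O(\delta^4e^{\tau_0}),\tag{A1}$$

where $\boldsymbol\psi_\varepsilon(\mathbf X)=(8\pi t_*)^{3/4}(e^{(t_*+\tau_0)\nabla^2}\xi_M)(\sqrt{t_*}\,\mathbf X)$.

By the Lindeberg central limit theorem, the finite-dimensional laws of $\boldsymbol\psi_\varepsilon$ converge to those of $\boldsymbol\psi$. Every derivative has bounded variance, so Sobolev embedding gives convergence in law in $C^4_{\rm loc}$. By Skorokhod's representation we may assume almost sure convergence. The remaining argument is deterministic, and its constants may depend on $\boldsymbol\psi$.

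Fix $\mathbf X_0$. Almost surely $\boldsymbol\psi(\mathbf X_0)\ne0$ and $\mathbf B(\mathbf X_0)\ne0$ (see Appendix B). It suffices to prove convergence at this point.

Outside a small fixed ball about $\mathbf X_0$, use a smooth cutoff to change the data (A1) to the constant $(0,e^{\tau_0}\boldsymbol\psi(\mathbf X_0))$. By (4), the effect near $\mathbf X_0$ is at most $Ke^{K(\tau-\tau_0)-\kappa/\delta}$. This tends to zero because $\tau=o(1/\delta)$. We may therefore assume that $\boldsymbol\psi_\varepsilon$ is bounded in $C^4(\mathbb R^3)$ and uniformly as close to $\boldsymbol\psi(\mathbf X_0)$ as we wish. In Steps 3 and 4, $\boldsymbol\psi$, $\mathbf s$ and $\mathbf B$ refer to this modified field.

**Step 3: an approximate solution.** In the plane $y=0$, system (6) has an orbit leaving the origin with $m\sim e^\sigma$ and $x\sim\frac29c_1e^{2\sigma}$ as $\sigma\to-\infty$. The off-diagonal entries of its Jacobian are nonnegative, so $\dot x$ and $\dot m$ stay positive. The orbit therefore converges to $(x_u,m_u)$, exponentially fast. Set

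$$v=\big(x(\sigma)(3\mathbf s\mathbf s-\mathbf I),\,m(\sigma)\mathbf s\big),\qquad\sigma=\tau+\ln|\boldsymbol\psi|.$$

Then $\partial_\tau v=f(v)$, and $v$ also satisfies (A1). Its spatial derivatives up to order four are $O(\min\{1,e^\tau\})$. Define a corrector by

$$\partial_\tau w=f'(v)w+\nabla^2v,\qquad w(\tau_0)=0.$$

For $\tau\le0$, we have $f'(v)=f'(0)+O(e^\tau)$. The propagator of this ordinary differential equation is thus at most $Ke^{\tau-\tau'}$.

By axial symmetry, $f'(v)$ preserves the biaxial plane $\{(\mathbf Z,0):\mathbf Z\mathbf s=0\}$ and its orthogonal complement. On the plane it multiplies by $\lambda(x(\sigma))$. On the complement, its exponentially fast limit has only negative and semisimple zero eigenvalues, so the propagator is bounded for $\tau\ge\tau'\ge0$.

The biaxial part of $\nabla^2v$ comes only from the term $6x\sum_i\partial_i\mathbf s\,\partial_i\mathbf s$. Since $\partial_i\mathbf s=\mathbf P\,\partial_i\boldsymbol\psi/|\boldsymbol\psi|$, the biaxial part of $w$ is exactly

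$$\frac{6\mathbf B}{|\boldsymbol\psi|^2}\int_{\sigma(\tau_0)}^{\sigma}x(\sigma')\exp\Big[\int_{\sigma'}^\sigma\lambda(x(\sigma''))\,d\sigma''\Big]d\sigma'.$$

If $\lambda_0>0$, the integral is asymptotic to $\kappa_0e^{\lambda_0\sigma}$. The constant $\kappa_0$ is finite because the convergence of $x$ is exponential, and positive because $x>0$. Put $\beta=(6\kappa_0|\boldsymbol\psi|^{\lambda_0-2}\mathbf B,0)$. We obtain

$$\|w\|+\|\nabla^2w\|\le K\ell e^\tau\qquad(\tau_0\le\tau\le0),\tag{A2}$$

and, if $\lambda_0>0$,

$$w=e^{\lambda_0\tau}[\beta+o(1)]+O(\ell),\qquad\|\nabla^2w\|\le K\ell e^{\lambda_0\tau}\qquad(0\le\tau\le\ell/\lambda_0).\tag{A3}$$

The $o(1)$ term is bounded, and vanishes as $\tau\to\infty$ and $\varepsilon\to0$.

For the derivative bounds, use a smooth frame that rotates $\mathbf s$ to $\mathbf e_3$. In this frame $f'(v)$ depends on position only through $\sigma$. Its spatial derivatives preserve the splitting and are $O(e^{-\kappa|\tau|})$. Differentiating the equation for $w$ twice therefore gives the stated bounds.

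**Step 4: the remainder.** The difference $\rho=u_\varepsilon-v-\delta^2w$ satisfies

$$[\partial_\tau-\delta^2\nabla^2-f'(v)]\rho=\delta^4\nabla^2w+O(\delta^4|w|^2+|\rho|^2).\tag{A4}$$

Suppose $f'(v)\le\mu(\tau)$ as a quadratic form in a fixed inner product. The maximum principle then bounds the propagator of (A4) by $\exp\int\mu$.

For $\tau\le0$ take $\mu=1+Ke^\tau$. As long as $\|\rho\|\le\delta^2e^\tau$, Eqs. (A1), (A2) and Duhamel's formula give

$$\|\rho\|\le K\delta^4\ell^2e^\tau.$$

This improves the assumed bound, so it holds up to $\tau=0$.

If $\lambda_0<0$, Gronwall's inequality now gives $\|u_\varepsilon-v\|\to0$ at each fixed $\tau$. Take $\tau$ large and the cutoff ball small. Then $u_\varepsilon$ lies in any prescribed trapping region about $u^{\rm u}(\mathbf X_0)$. This proves (a) for $\lambda_0<0$.

Now let $\lambda_0>0$ and $p_u=u^{\rm u}(\mathbf X_0)$. The largest eigenvalue of $f'(p_u)$ is $\lambda_0$. Hence there are an inner product and a ball $\mathcal O$ about $p_u$ on which $f'\le\frac32\lambda_0$. With a small enough cutoff ball, $v\in\mathcal O$ after a fixed time. For $\tau\ge\tau'\ge0$ the propagator is thus at most $Ke^{3\lambda_0(\tau-\tau')/2}$.

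Put $\theta=\delta^2e^{\lambda_0\tau}$. While $\|\rho\|\le\theta\le1$, the right side of (A4) is at most $K(\delta^4\ell^2e^{\lambda_0\tau}+\theta^2)$. Since $\lambda_0<\frac32\lambda_0<2\lambda_0$, Duhamel's formula gives

$$\|\rho\|\le K(\delta\ell^2\theta^{3/2}+\theta^2).$$

This improves the assumed bound for $\theta$ below a fixed $\theta_0>0$. Consequently, as $\tau\to\infty$ with $\theta\le\theta_0$,

$$u_\varepsilon=u^{\rm u}+\theta\beta+O(\theta^2)+o(1).\tag{A5}$$

Letting $\theta\to0$ completes the proof of (a).

**Step 5: saturation of the biaxial mode.** There is a spatially uniform solution $U(\theta)=p_u+\theta\beta(\mathbf X_0)+O(\theta^2)$ on the unstable manifold of $p_u$. In the eigenframe of $\mathbf B(\mathbf X_0)$, it solves (6) with $y,m>0$.

If $c_2>0$, $W$ decreases along $U$, and $W(p_u)<W(0)$. If $c_2=0$, then $m\equiv1$ and $W_0$ decreases. In either case, Proposition 1 leaves only one possible limit, $p_b=u^{\rm b}(\mathbf X_0)$.

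Fix a small trapping region about $p_b$, and choose $\theta_2$ with $U(\theta_2)$ in its interior. Choose $\theta_1$ so that $U(\theta)$ lies in the inner half of $\mathcal O$ for $\theta\le\theta_1$.

Let $\theta'$ be much smaller than $\theta_0$ and $\theta_1$. By (A5), at the time when $\theta=\theta'$,

$$|u_\varepsilon-U(\theta')|\le K\theta'^2$$

on a fixed ball about $\mathbf X_0$, for all small $\varepsilon$. The radius depends on $\theta'$, but $K$ does not. A second cutoff, again harmless by (4), makes this bound hold everywhere.

Inside $\mathcal O$ the difference grows at most like $\theta^{3/2}$. It is therefore at most $K\theta'^{1/2}$ at $\theta_1$. By Gronwall's inequality, the same holds at $\theta_2$ with a larger $K$. For small $\theta'$, the solution enters the trapping region and stays there. This proves (b).

**Step 6: all later times.** Take $c_2>0$ and $\tau=\ell^2$. Steps 4 and 5 place $u$ arbitrarily close to one point of $\mathcal N$ throughout a ball of radius proportional to $\sqrt{t_*}$. Second derivatives are bounded, so $\nabla u\to0$ in probability in the original variables.

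By Proposition 1, $\mathcal N$ is the set of minimizers of $W$. Hence $\langle\frac12|\nabla u|_*^2+W\rangle\to\min W$ at this time. By stationarity, the time derivative of this average is $-\langle|\partial_tu|_*^2\rangle\le0$. The last assertion of the theorem follows. ∎

## Appendix B: Correlation Functions and Tails

**The uniaxial field.** Here $C_M$ and $C_Q$ are the averages of the Legendre polynomials $P_j(\mathbf s(\mathbf 0)\cdot\mathbf s(\mathbf X))$ with $j=1$ and $2$.

Let $Y_j$ be a spherical harmonic, $L_q^{(\alpha)}$ a Laguerre polynomial, and $\varrho=|\boldsymbol\psi|^2/2$. The functions $\varrho^{j/2}L_q^{(j+1/2)}(\varrho)Y_j(\mathbf s)$ are orthogonal Hermite polynomials of degree $j+2q$. By Mehler's formula, their two-point correlation is $\gamma^{j+2q}$. Expand $Y_j(\mathbf s)$ in them, using

$$\int_0^\infty\varrho^{b-1}e^{-\varrho}L_q^{(\alpha)}(\varrho)\,d\varrho=\frac{\Gamma(b)\,(\alpha-b+1)_q}{q!},$$

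where $(\cdot)_q$ is the rising factorial. The addition theorem then gives

$$\langle P_j\rangle=\sum_{q\ge0}a_{jq}\gamma^{j+2q},\qquad a_{jq}=\frac{\Gamma(\frac{j+3}2)^2\,[(j/2)_q]^2}{\Gamma(\frac32)\,q!\,\Gamma(q+j+\frac32)}.$$

This is (17).

For large $q$, $a_{jq}\sim A_jq^{-5/2}$, with $A_1=2\pi^{-3/2}$ and $A_2=\frac9{16}\pi^2A_1$. The Fourier transform of $\gamma^N$ is $(8\pi/N)^{3/2}e^{-2p^2/N}$. All terms are positive, so for large $p$ the transform of the sum is asymptotic to

$$A_j(4\pi)^{3/2}\int_0^\infty q^{-4}e^{-p^2/q}\,dq=2A_j(4\pi)^{3/2}p^{-6}.$$

This gives the two amplitudes.

**The biaxial field: lower bound.** The spectral density of $\boldsymbol\psi$ is positive everywhere. Hence, with positive probability, $|\boldsymbol\psi(\mathbf X)-\mathbf X|<\frac12$ on the ball of radius 2. On this event $\mathbf s$ has degree one on the unit sphere. Lemma 2(b) gives $D_Q(h)\ge\kappa h^2$.

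**The biaxial field: upper bound.** Let $Z$ be one plus the $C^3$ norm of $\boldsymbol\psi$ on the unit ball, and put

$$Y=\frac{Z^3}{|\boldsymbol\psi(\mathbf 0)|\,|\mathbf B(\mathbf 0)|}.$$

For $j=1,2$ we have $|\nabla^j\mathbf s|\le K(Z/|\boldsymbol\psi|)^j$ and $|\nabla^j\mathbf B|\le KZ^2(Z/|\boldsymbol\psi|)^j$. On the ball of radius $\kappa/Y$, both $|\boldsymbol\psi|$ and $|\mathbf B|$ therefore stay above half their central values. The second derivatives of (16) are at most $KY^2$ there. By (12),

$$D_Q(h)\le K\langle\min\{1,(hY)^4\}\rangle.\tag{B1}$$

At the origin, $\boldsymbol\psi$ and $\nabla\boldsymbol\psi$ are independent isotropic Gaussian vectors of dimensions 3 and 9. Given $\mathbf s$, the restriction of $\mathbf G$ to the plane normal to $\mathbf s$ is a $2\times2$ Wishart matrix with three degrees of freedom. Its density on the positive cone is a constant times the exponential of a negative multiple of the trace. Its traceless part thus has a bounded density in $\mathbb R^2$, and $\mathrm{Prob}(|\mathbf B|<r)\le Kr^2$.

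The ratio $b=|\mathbf B|/|\nabla\boldsymbol\psi|^2$ is independent of $|\boldsymbol\psi|$ and $|\nabla\boldsymbol\psi|$. Conditioning on $|\nabla\boldsymbol\psi|\le1$ shows that $\mathrm{Prob}(b<r)\le Kr^2$ as well.

Gaussian regression gives $Z\le K(1+|\boldsymbol\psi|)(1+|\nabla\boldsymbol\psi|)(1+Z')$. Here $Z'$ has all moments and is independent of the values of $\boldsymbol\psi$ and $\nabla\boldsymbol\psi$ at the origin. Hence $Y\le Y'/b$, where

$$Y'=K(1+Z')^3\,\frac{(1+|\boldsymbol\psi|)^3}{|\boldsymbol\psi|}\,\frac{(1+|\nabla\boldsymbol\psi|)^3}{|\nabla\boldsymbol\psi|^2}$$

is independent of $b$ and square integrable. It follows that $\mathrm{Prob}(Y>r)\le Kr^{-2}$. Substituting in (B1),

$$D_Q(h)\le K\int_0^{1/h}h^4r^3\,r^{-2}\,dr\le Kh^2.$$

Together with the lower bound, this shows that $\mathbf Q$ has Porod index 2. ∎
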